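# A short proof of the generalised Gangolli–Lévy–Khintchine formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applebaum and Dooley proved a Lévy–Khintchine formula for the Eisenstein transform on a semisimple Lie group. We prove their theorem for convolution semigroups using only a squeeze argument and Parseval's identity. We then prove its version for infinitely divisible measures without quoting the Dani–McCrudden embedding theorem. In its place we use an averaging argument that controls convolution roots of all orders at once.

## 1. Statements

### Notation

Let $G=NAK$ be a non-compact connected semisimple Lie group with finite centre. Write $g=n(g)\exp(A(g))u(g)$, and let $\rho$ be half the sum of the positive roots. For $\lambda\in\mathfrak a^*_{\mathbb C}$, the principal series representation on $L^2(K)$ is
$$(\xi_\lambda(g)v)(k)=e^{(i\lambda+\rho)(A(kg))}\,v(u(kg)).$$
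It is unitary for real $\lambda$ [Kn, Ch. VII].

Let $(e_p)$ be the Peter–Weyl basis of $L^2(K)$. For an operator $T$, put $[T]_{pq}=\langle Te_p,e_q\rangle$. Define
$$\Phi_\lambda(g)=[\xi_\lambda(g)],\qquad \rho_\lambda(X)=[d\xi_\lambda(X)],\qquad \widehat\mu(\lambda)=\int_G\Phi_\lambda(g^{-1})\,\mu(dg).$$
Writing out the inner product shows that the $(\pi,\pi')$ block of $\Phi_\lambda(g)$ consists of the entries of
$$\sqrt{d_\pi d_{\pi'}}\int_K e^{(i\lambda+\rho)(A(kg))}\,\pi(u(kg))\otimes\overline{\pi'}(k)\,dk .$$
This is the generalised Eisenstein integral of [AD], so $\widehat\mu$ is their Eisenstein transform.

As in [AD], the notation $\Upsilon(t)=\operatorname{Exp}(t\psi)$ means:

- **(E1)** $\Upsilon(s+t)=\Upsilon(s)\Upsilon(t)$;
- **(E2)** $\Upsilon(0)=I$;
- **(E3)** every entry of $\Upsilon$ is continuous;
- **(E4)** $\Upsilon'(0)=\psi$, entry by entry.

Call a weakly continuous convolution semigroup $(\mu_t)_{t\ge0}$ of probability measures *standard* if $\mu_0=\delta_e$. Fix a basis $(X_i)$ of $\mathfrak g$, and functions $x^i\in C_c^\infty(G)$ that are canonical coordinates on a compact neighbourhood $O$ of $e$.

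Hunt [Hu] parametrised the standard semigroups by triples $(b,a,\nu)$. The generator on $C_0(G)$ is given for $f\in C_c^\infty(G)$ by $\mathcal Lf(g)=\Lambda(f(g\,\cdot))$, where
$$\Lambda f=b^iX_if(e)+a^{ij}X_iX_jf(e)+\int\big(f(h)-f(e)-x^i(h)X_if(e)\big)\,\nu(dh).\tag{1}$$
Here $a$ is symmetric and non-negative definite, $\int\sum_i(x^i)^2\,d\nu<\infty$, and $\nu$ is finite outside every neighbourhood of $e$. By Taylor's theorem, (1) makes sense for every smooth $f$ that is $\nu$-integrable outside $O$.

### Results

**Theorem A** ([AD, Theorem 5.1]). *Let $(\mu_t)$ be the standard semigroup with triple $(b,a,\nu)$. For every $\lambda\in\mathfrak a^*$ we have $\widehat{\mu_t}(\lambda)=\operatorname{Exp}(t\psi_\lambda)$, where*
$$\psi_\lambda=-b^i\rho_\lambda(X_i)+a^{ij}\rho_\lambda(X_i)\rho_\lambda(X_j)+\int\big(\Phi_\lambda(h^{-1})-I+x^i(h)\rho_\lambda(X_i)\big)\,\nu(dh).\tag{2}$$
*All matrix products and integrals converge absolutely, entry by entry.*

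Write $\omega_C$ for the Haar probability measure of a compact subgroup $C$.

**Theorem B** (cf. [AD, Corollary 5.1]). *Every infinitely divisible probability measure $\mu$ on $G$ has the form $\omega_C*\mu_1$, with $C$ a compact subgroup and $(\mu_t)$ a standard semigroup. Hence*
$$\widehat\mu(\lambda)=\widehat{\omega_C}(\lambda)\operatorname{Exp}(\psi_\lambda)\qquad(\lambda\in\mathfrak a^*).$$
*If $\mu$ has no non-trivial idempotent factor, then $\widehat\mu(\lambda)=\operatorname{Exp}(\psi_\lambda)$.*

Two points in the statements of [AD] need correction, and §4 treats both.

- The factor $\omega_C$ is omitted there. We show that it is needed.
- Formula (2) is stated there for all complex $\lambda$, but its integral can then diverge. We show that Theorem A holds for all complex $\lambda$ whenever that integral converges for all complex $\lambda$.

### Earlier proofs, and what is new

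Gangolli [Ga] treated $K$-bi-invariant measures. The proof of Theorem A in [AD] develops a calculus of infinite matrices, including a uniform convergence argument for interchanging sums and integrals. It then bounds two derivatives of the Eisenstein integrals, and extends the semigroup and its generator from $C_0(G)$ to $C_b(G)$.

The shortest other route I know uses the Lévy–Khintchine formula in a general unitary representation, which goes back to Heyer and Siebert [He, S1]. See [Ap, Theorem 5.2 and §6] and [Gl, §3]. These accounts rely on Hunt's theory for bounded functions with bounded derivatives, and on results about the domain of the generator in the representation.

To reach infinitely divisible measures, both routes need the embedding theorem of Dani and McCrudden [DM2], which is by far the deepest ingredient. Its simplest proof known to me is [DM3], which covers a larger class of groups than ours. That proof shows that, for fixed $n$, the $n$th roots are relatively compact up to conjugation. It then analyses how the conjugating elements depend on $n$.

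The present proof simplifies both parts.

1. **Theorem A** is deduced from its hypothesis, formula (1) on $C_c^\infty(G)$. It needs no global derivative bounds, no semigroup on a larger function space, no domain theorem, and no interchange of a matrix sum with an integral.
2. **Theorem B** uses none of [DM1, DM2, DM3]. One integrable length function attaches to each $n$th root an approximate homomorphism $\mathbb Z/n\to G$, with errors in a compact set independent of $n$. Averaging then conjugates it into a fixed compact set. Thus there is no dependence on $n$ to analyse. To my knowledge this argument is new.

Testing the generator on matrix coefficients is the idea of Heyer and Siebert, and the conclusion of Lemma 1 is known in substance. Conjugating roots by the centraliser of the support is the idea of Dani and McCrudden. Step 3 of §3 reproves the case we need of their factor compactness theorem [DM1], by linear algebra in the spirit of [DR].

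## 2. Proof of Theorem A

Put $\Lambda_tf=(\mu_t(f)-f(e))/t$. By hypothesis, $\Lambda_tf\to\Lambda f$ as $t\downarrow0$ for $f\in C_c^\infty(G)$. The same holds for constants, which both functionals annihilate. A *cutoff* is a function $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near $e$.

**Lemma 1.** *$\Lambda_tf\to\Lambda f$ for every bounded smooth $f$.*

*Proof.* We may assume that $f$ is real and $|f|\le1$. For a cutoff $\chi$, put $f_\pm=\chi f\pm(1-\chi)$. These functions lie in $C_c^\infty(G)+\mathbb R$, agree with $f$ near $e$, and satisfy $f_-\le f\le f_+$. So $\Lambda f$ and every limit point of $\Lambda_tf$ lie in $[\Lambda f_-,\Lambda f_+]$. This interval has length $2\int(1-\chi)\,d\nu$, which tends to $0$ as $\chi\uparrow1$. ∎

*Proof of Theorem A.* Parseval's identity gives, with absolute convergence,
$$([S][T])_{pq}=\sum_r\langle Se_p,e_r\rangle\langle e_r,T^*e_q\rangle=[TS]_{pq}.\tag{3}$$
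This holds for bounded operators. It also holds for differential operators on $K$ with smooth coefficients, such as $d\xi_\lambda(X)$, with $T^*$ the formal adjoint.

The weak integral $S(\mu)=\int\xi_\lambda(g^{-1})\,\mu(dg)$ is a contraction with matrix $\widehat\mu(\lambda)$. Since $S(\mu*\mu')=S(\mu')S(\mu)$, equation (3) gives
$$\widehat{\mu*\mu'}(\lambda)=\widehat\mu(\lambda)\,\widehat{\mu'}(\lambda).\tag{4}$$
This proves (E1), and (E2) is clear.

The $(p,q)$ entry of $\widehat{\mu_t}(\lambda)$ is $\mu_t(f)$, where $f(g)=\langle\xi_\lambda(g^{-1})e_p,e_q\rangle$. We have $|f|\le1$, and $f$ is smooth because it is the integral over $K$ of a smooth function on $K\times G$. So weak continuity gives (E3), and Lemma 1 shows that the derivative at $0$ is $\Lambda f$. Finally,
$$f(e)=\delta_{pq},\qquad X_if(e)=-\rho_\lambda(X_i)_{pq},$$
and by (3),
$$X_iX_jf(e)=[d\xi_\lambda(X_j)\,d\xi_\lambda(X_i)]_{pq}=\big(\rho_\lambda(X_i)\rho_\lambda(X_j)\big)_{pq}.$$
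Substituting in (1) gives $\Lambda f=(\psi_\lambda)_{pq}$, which is (E4). ∎

## 3. Proof of Theorem B

Powers of measures are convolution powers. Besides textbook Lie theory and Prokhorov's theorem, we use three facts.

- **(F1)** Let $(\gamma_r)$ be a convolution semigroup on a Lie group, indexed by the positive rationals, with $\{\gamma_r:r\le1\}$ tight. Then $\gamma_1$ is the time-one measure of a weakly continuous convolution semigroup. See [He, Theorems 3.5.1 and 3.5.4] and the exposition in [Li, §3].
- **(F2)** Every weakly continuous convolution semigroup on a Lie group has the form $(\omega_C*\mu_t)$, with $C$ compact and $(\mu_t)$ standard [Li, Theorem 5].
- **(F3)** A real algebraic group has finitely many connected components. A morphism of real algebraic groups maps open subgroups onto closed subgroups [PR, Ch. 3].

Fact (F1) is also the final step of Dani and McCrudden's proof. The difficulty lies in producing a tight family to which it applies, and the next proposition does this.

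**Proposition 2.** *For every probability measure $\mu$ on $G$ there is a tight set $\mathcal K$ of probability measures with the following property. Whenever $\sigma^n=\mu$, some $z\in G$ centralising $\operatorname{supp}\mu$ satisfies $z^{-1}\sigma^kz\in\mathcal K$ for all $0\le k\le n$.*

*Proof.* All constants and compact sets below are independent of $\sigma$, $n$ and $k$.

**Step 1. A length function and a centraliser.** A *length* is a continuous proper function $w:G\to[0,\infty)$ with $w(g^{-1})=w(g)$ and $w(gh)\le w(g)+w(h)$. Since $G$ has finite centre,
$$\ell(g)=\log\max(\|\operatorname{Ad}g\|,\|\operatorname{Ad}g^{-1}\|)$$
is a length. Every finite measure integrates some length: take $w=\sum_{j\ge1}\min(1,\ell/R_j)$, with $R_j\ge2^j$ so large that the $j$th term has integral at most $2^{-j}$. Fix a length $w$ with $m=\int w\,d\mu<\infty$.

Let $H$ be the closed subgroup generated by $\operatorname{supp}\mu$, and let $\mathcal E\subset\operatorname{End}(\mathfrak g)$ be the linear span of $\operatorname{Ad}H$. Let $Q$ be the closed subgroup of those $g$ for which $\operatorname{Ad}g$ normalises $\mathcal E$. Conjugation defines a homomorphism $\theta:Q\to GL(\mathcal E)$. Let $Z$ be the identity component of its kernel.

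The group $Z$ is closed and normal in $Q$. It commutes with $H$, because for $h\in H$ the map $z\mapsto zhz^{-1}h^{-1}$ sends the connected group $Z$ into the finite centre of $G$.

The group $\operatorname{Ad}Q$ is open in the normaliser of $\mathcal E$ in $\operatorname{Aut}(\mathfrak g)$, which is algebraic. By (F3), $\theta(Q)$ is closed and $Z$ has finite index in $\ker\theta$. Hence
$$Q/Z\longrightarrow GL(\mathcal E)\quad\text{is proper.}\tag{5}$$

**Step 2. A root gives an approximate homomorphism.** Let $\sigma^n=\mu$. Any product of $n$ points of $\operatorname{supp}\sigma$ lies in $H$. Cancelling $n-1$ common factors shows that $s^{-1}s'$ and $s's^{-1}$ lie in $H$ for all $s,s'\in\operatorname{supp}\sigma$. For a product $h=s_1\cdots s_n$ of such points,
$$shs^{-1}=(ss_1\cdots s_{n-1})(s_ns^{-1})\in H,$$
and similarly $s^{-1}hs\in H$. These products are dense in $\operatorname{supp}\mu$. So a fixed $s\in\operatorname{supp}\sigma$ normalises $H$, we have $s^n\in H$, and $\sigma^k$ is carried by $s^kH\subset Q$.

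For $0\le k<n$, take independent random elements $U,U'$ with laws $\sigma^k,\sigma^{n-k}$. Both $UU'$ and $U'U$ have law $\mu$. By Fubini's theorem, $U'$ has a value $y_k^{-1}$, with $y_k\in s^kH$, such that
$$\mathbb E\,w(Uy_k^{-1})+\mathbb E\,w(y_k^{-1}U)\le2m.\tag{6}$$
The identities
$$y^{-1}(UU')y=(y^{-1}U)(U'U)(y^{-1}U)^{-1},\qquad y(U'U)y^{-1}=(Uy^{-1})^{-1}(UU')(Uy^{-1})$$
then give
$$\int w(ghg^{-1})\,\mu(dh)\le5m\qquad\text{for }g=y_k^{\pm1}.\tag{7}$$

Now let $U,U'$ be independent with laws $\sigma^j,\sigma^k$, where $0\le j,k<n$. Let $l$ be the residue of $j+k$ modulo $n$. Then $UU'$ has law $\sigma^l$ or $\sigma^l*\mu$, and
$$y_jy_k=(y_jU^{-1})\;y_l\;(y_l^{-1}UU')\,(U'^{-1}y_k).$$
The three bracketed factors lie in $H$ almost surely. By (6), their expected lengths are at most $2m$, $3m$ and $2m$. So for some outcome their lengths sum to at most $7m$. With the compact set $D=\{h\in H:w(h)\le7m\}$, we obtain
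$$y_jy_k\in D\,y_{j+k}\,D\qquad(j,k\in\mathbb Z/n).\tag{8}$$

**Step 3. The $y_k$ are bounded modulo $Z$.** We claim that $\|\theta(g)\|$ is bounded on the set of $g\in Q$ satisfying the inequality in (7). Otherwise this set contains a sequence $g_i$ with
$$\|\theta(g_i)\|\to\infty,\qquad \theta(g_i)/\|\theta(g_i)\|\to T\ne0.$$
If $h\in H$ and $T(\operatorname{Ad}h)\ne0$, then $w(g_ihg_i^{-1})\to\infty$. But subadditivity gives $\int w(g_ihg_i^{-1})\,\mu^r(dh)\le5mr$. By Fatou's lemma, $T$ therefore vanishes on $\operatorname{Ad}(\operatorname{supp}\mu^r)$ for every $r\ge1$.

The span of these sets is a finite-dimensional algebra. It is closed, and by Cayley–Hamilton it contains the inverse of each invertible matrix in it. So it contains $\operatorname{Ad}H$, and $T=0$. This contradiction proves the claim.

Thus the $\theta(y_k)$ and their inverses are uniformly bounded. By (5), there is a compact set $B\subset Q$ with $y_k\in ZB$ for all $k$.

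**Step 4. Averaging.** Choose closed subgroups
$$Z=Z_0\supset Z_1\supset\dots\supset Z_r=\{e\},$$
normal in $Q$, such that each $Z_i/Z_{i+1}$ is a torus, a vector group, or a connected semisimple group with finite centre. To obtain them, take the solvable radical of $Z$ and its closed derived series, and refine each abelian quotient by its maximal torus. These subgroups are characteristic in $Z$. The semisimple quotient has finite centre because it is covered by a Levi subgroup of $Z$, on which the linear representation $\operatorname{Ad}_G$ has finite kernel.

*Claim. Suppose that (8) holds and that all $y_k$ lie in $Z_iB$, with $B\subset Q$ compact. Then for some $z\in Z_i$, all $z^{-1}y_kz$ lie in $Z_{i+1}B'$, where $B'\subset Q$ is compact and independent of $n$ and $(y_k)$.*

Compact sets lift from $Q/Z_{i+1}$, so we may work in that group. Put $V=Z_i/Z_{i+1}$, and let $c(y)$ denote conjugation by $y$ on $V$. Recall that $D$ commutes with $V$.

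*If $V$ is a torus,* take $z=e$ and $B'=VB$.

*If $V$ is a vector group,* write it additively, and write $y_k=v_kb_k$ with $v_k\in V$ and $b_k\in B$. By (8),
$$v_j+c(b_j)v_k-v_{j+k}\in V\cap DBDB^{-1}B^{-1}.$$
Let $P$ be the convex hull of the compact set on the right, and put $z=\frac1n\sum_kv_k$. Averaging over $k\in\mathbb Z/n$ gives $v_j+c(b_j)z-z\in P$. Hence
$$z^{-1}y_jz=\big(v_j+c(b_j)z-z\big)\,b_j\in PB.$$

*If $V$ is semisimple,* then by (8) the $c(y_k)$ form a finite group of automorphisms of its Lie algebra $\mathfrak v$. The group $\operatorname{Aut}(\mathfrak v)$ acts isometrically, with compact stabilisers, on the symmetric space of Cartan involutions of $\mathfrak v$, and $V$ acts transitively. By Cartan's fixed point theorem, our finite group fixes a point. So for some $z\in V$, all $c(z^{-1}y_kz)$ lie in the stabiliser $M$ of a fixed base point.

Since $V$ is normal, we can still write $z^{-1}y_kz=v_kb_k$ with $v_k\in V$ and $b_k\in B$. Then $c(v_k)\in M\,c(B)^{-1}$. The map $c:V\to\operatorname{Aut}(\mathfrak v)$ is proper, because $V$ has finite centre. So the $v_k$ lie in a fixed compact set, and the Claim is proved.

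Conjugation by $Z$ preserves (8), so we may apply the Claim $r$ times. This gives $z\in Z$ such that all $z^{-1}y_kz$ lie in a fixed compact set $B_*$.

If $U$ has law $\sigma^k$ with $k<n$, then $Uy_k^{-1}\in H$ commutes with $z$. Hence $z^{-1}Uz=(Uy_k^{-1})(z^{-1}y_kz)$. By (6), the measure $z^{-1}\sigma^kz$ belongs to
$$\mathcal K=\Big\{\tau:\int w\,d\tau\le2m+\max_{B_*}w\Big\}.$$
So does $z^{-1}\sigma^nz=\mu$. The set $\mathcal K$ is tight because $w$ is proper. ∎

*Proof of Theorem B.* The conjugate $z^{-1}\sigma z$ in Proposition 2 is again a root of $\mu$. So $\mu$ has $n!$-th roots $\sigma_n$ with $\sigma_n^k\in\mathcal K$ for all $k\le n!$. By Prokhorov's theorem and a diagonal argument, there is a subsequence along which $\sigma_n^{r\,n!}$ converges to some $\gamma_r$ for every rational $r>0$.

Convolution is weakly continuous, so $(\gamma_r)$ is a convolution semigroup. Moreover $\gamma_1=\mu$, and $\gamma_r\in\overline{\mathcal K}$ for $r\le1$. By (F1) and (F2), $\mu=\omega_C*\mu_1$ with $(\mu_t)$ standard. Now apply (4) and Theorem A. ∎

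Conversely, every triple occurs: the time-one measure of its standard semigroup is infinitely divisible and has transform $\operatorname{Exp}(\psi_\lambda)$.

## 4. The two corrections

Nothing in §§2–3 depends on this section.

### The idempotent factor is needed

The measure $\omega_K$ is infinitely divisible. We show that, for real $\lambda$, its transform is never the time-one matrix $\widehat{\mu_1}(\lambda)$ of Theorem A.

Suppose that it were, and put $S_t=S(\mu_t)$. Then $S_1$ is the orthogonal projection onto the constants. Since $S_{1/n}$ commutes with $S_1$, we have $S_{1/n}1=\zeta1$ with $\zeta^n=1$. An average of unit vectors is a unit vector only if they coincide almost everywhere. So $|\xi_\lambda(g^{-1})1|\equiv1$ for $\mu_{1/n}$-almost every $g$.

Write $g^{-1}=k\exp(Y)k'$ with $Y$ in the closed positive chamber. Evaluating at $k^{-1}$ gives $e^{\rho(Y)}=1$, so $Y=0$. Thus $\mu_{1/n}$ is carried by $K$.

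It follows that $S_{1/n}$ preserves the finite-dimensional coefficient space of any non-trivial $\pi\in\widehat K$. It tends to the identity there as $n\to\infty$, so $S_1=S_{1/n}^n$ is injective on that space. But $S_1$ vanishes on it, a contradiction.

### Complex parameters

**Proposition 3.** *For $\lambda\in\mathfrak a^*_{\mathbb C}$, put $W_\lambda(g)=\max(1,\|\xi_\lambda(g^{-1})\|)$.*

1. *If $\int_{G\setminus O}W_\lambda\,d\nu<\infty$, then Theorem A holds for $\lambda$.*
2. *If the integral in (2) converges absolutely, entry by entry, for all complex $\lambda$, then this condition holds for all complex $\lambda$.*
3. *For some finite $\nu$ and some complex $\lambda$, the integral in (2) diverges.*

The moment bound in the first part is a form of a theorem of Siebert [S2]. We include its proof.

*Proof of 1.* We have $\|\xi_\lambda(g)\|=\max_ke^{-\operatorname{Im}\lambda(A(kg))}$, so the submultiplicative function $W_\lambda$ is continuous. By Step 1 of §3, there is a length $w$ such that $W=(1+w)W_\lambda$ is $\nu$-integrable outside $O$. The function $W\ge1$ is submultiplicative and proper.

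Fix a probability density $\phi\in C_c^\infty(G)$. For $R\ge1$ put
$$W^R=\min(W,R),\qquad F_R(g)=\int W^R(gy)\,\phi(y)\,dy.$$
The constants below are independent of $R$. From $W^R(gy)\le W^R(g)W(y)$ we get
$$F_R\asymp W^R,\qquad F_R(gh)\le c\,W^R(g)W(h).$$
The formula $F_R(gh)=\int W^R(gy)\phi(h^{-1}y)\,dy$ shows that, for $h\in O$, the first two derivatives in $h$ are bounded by $c\,W^R(g)$. So (1) gives $\mathcal LF_R\le c'F_R$.

Since $F_R-R\in C_c^\infty(G)$, it follows that $\frac d{dt}\mu_t(F_R)\le c'\mu_t(F_R)$. Integrating and letting $R\to\infty$ gives
$$\mu_t(F)\le e^{c't}F(e),\tag{9}$$
where $F(g)=\int W(gy)\phi(y)\,dy$ is smooth and comparable to $W$.

By (9), the operators $S(\mu_t)$ are bounded, so (E1) and (E2) follow as before. Each entry $f$ of $\Phi_\lambda(g^{-1})$ is $o(F)$ at infinity. It is therefore uniformly integrable for $t$ in bounded intervals, which gives (E3).

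For (E4), fix a cutoff $\chi_0$. As $t\downarrow0$, the quantity $\Lambda_tF$ is bounded above by (9), and $\Lambda_t(\chi_0F)$ converges. So $t^{-1}\mu_t((1-\chi_0)F)$ stays bounded. Given $\varepsilon>0$, choose a cutoff $\chi$ with
$$|(1-\chi)f|\le\varepsilon(1-\chi_0)F.$$
Then $\Lambda_t((1-\chi)f)$ and $\Lambda((1-\chi)f)$ are bounded by a constant times $\varepsilon$, while $\Lambda_t(\chi f)\to\Lambda(\chi f)$. Hence $\Lambda_tf\to\Lambda f$. The computation of $\Lambda f$ in §2 is unchanged.

*Proof of 2 and 3.* Let $s>0$. When $i\lambda=(s-1)\rho$, the entry of $\Phi_\lambda$ belonging to the constant function is the $K$-bi-invariant function
$$\varphi_s(g)=\int_Ke^{s\rho(A(kg))}\,dk.$$
Let $g=\exp Y$, with $Y$ in the closed positive chamber. Then $\rho(Y)\ge c_1|Y|$ with $c_1>0$, and $\|\operatorname{Ad}g^{-1}\|\le e^{c_2|Y|}$.

Consider the elements $k=\exp X$ with $X\in\mathfrak k$ and $|X|\le e^{-c_2|Y|}$. They have Haar measure at least $c_3e^{-c_4|Y|}$. For these $k$, the element $g^{-1}kg$ lies in a fixed compact set, so $A(kg)-Y=A(g^{-1}kg)$ is bounded. Hence
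$$\varphi_s(\exp Y)\ge c(s)\,e^{(c_1s-c_4)|Y|},\qquad c(s)>0.$$

For any complex $\lambda$, the function $\|\xi_\lambda(g)\|$ is $K$-bi-invariant, continuous and submultiplicative. It therefore grows at most exponentially in $|Y|$. So $W_\lambda(g)\le c\,\varphi_s(g^{-1})$ for a sufficiently large $s$, which proves 2.

For large $s$, the function $\varphi_s$ is unbounded. Choose $g_j$ with $\varphi_s(g_j^{-1})\ge2^j$. Then $\nu=\sum_{j\ge1}2^{-j}\delta_{g_j}$ proves 3. ∎

## References

- **[AD]** D. Applebaum, A. Dooley, A generalised Gangolli–Lévy–Khintchine formula for infinitely divisible measures and Lévy processes on semi-simple Lie groups and symmetric spaces, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015), 599–619; arXiv:1209.4217.
- **[Ap]** D. Applebaum, Convolution semigroups of probability measures on Gelfand pairs, revisited, arXiv:1703.00330.
- **[DM1]** S. G. Dani, M. McCrudden, Factors, roots and embeddability of measures on Lie groups, *Math. Z.* 199 (1988).
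- **[DM2]** S. G. Dani, M. McCrudden, Embeddability of infinitely divisible distributions on linear Lie groups, *Invent. Math.* 110 (1992).
- **[DM3]** S. G. Dani, M. McCrudden, Convolution roots and embeddings of probability measures on Lie groups, *Adv. Math.* 209 (2007), 198–211.
- **[DR]** S. G. Dani, C. R. E. Raja, Asymptotics of measures under group automorphisms and an application to factor sets, in *Lie Groups and Ergodic Theory (Mumbai, 1996)*, Tata Institute, 1998.
- **[Ga]** R. Gangolli, Isotropic infinitely divisible measures on symmetric spaces, *Acta Math.* 111 (1964).
- **[Gl]** P. Głowacki, Convergence of semigroups of measures on a Lie group, arXiv:1009.3821.
- **[He]** H. Heyer, *Probability Measures on Locally Compact Groups*, Springer, 1977.
- **[Hu]** G. A. Hunt, Semi-groups of measures on Lie groups, *Trans. Amer. Math. Soc.* 81 (1956).
- **[Kn]** A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.
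- **[Li]** M. Liao, Convolution of probability measures on Lie groups and homogenous spaces, arXiv:1508.07476.
- **[PR]** V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
- **[S1]** E. Siebert, Fourier analysis and limit theorems for convolution semigroups on a locally compact group, *Adv. Math.* 39 (1981).
- **[S2]** E. Siebert, Continuous convolution semigroups integrating a submultiplicative function, *Manuscripta Math.* 37 (1982).
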